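\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal F}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Hol}{\operatorname{Hol}}

\begin{document}

\title[The Poincar\'e problem in dimension three]{The Poincar\'e problem for conservative vector fields in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32S65; Secondary 34A05, 37J35, 14G22}

\begin{abstract}
We give a computable bound for the degree of the trajectories of a divergence-free polynomial vector field in three variables that has two independent polynomial first integrals. There is no hypothesis on the singularities of the vector field or on the genus of the trajectories. It follows that the existence of two such first integrals is decidable. Finally, we apply the method to Hamiltonian systems with two degrees of freedom and show that polynomial superintegrability is decidable, with no restriction on the order of the integrals.
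\end{abstract}

\maketitle

{\it Keywords}: Poincar\'e Problem, First Integral, Superintegrable System, Valuation.

\section{Introduction}

The Poincar\'e problem asks for a bound on the degree of the algebraic solutions of a polynomial differential equation. Poincar\'e \cite{Poi} needed such a bound to decide whether all the solutions are algebraic, and the question has been approached in many ways \cite{CL,Car,Bru,LN,PS}. Our aim is to obtain a bound, and a decision procedure, in dimension three, assuming nothing about the singularities of the equation or the genus of its solutions.

For a plane foliation of degree $d$, Cerveau and Lins Neto \cite{CL} and Carnicer \cite{Car} obtained the bound $d+2$ in the nodal and non-dicritical cases. Fortuny Ayuso and Rib\'on \cite{FR} obtained $2d+2$ for weakly isolated invariant curves. For the general member of a pencil, Lins Neto \cite{LN} showed that no bound depends only on $d$ and the local types of the singularities. Nevertheless, Huang, Liu and Zhang \cite{HLZ} recently proved that algebraic integrability is decidable on surfaces. In higher dimension, the known bounds \cite{BM,EK} involve the singularities of the invariant variety, and integrability has been characterized for special systems, such as those with separated variables \cite{Gr}. Our first result is the following.

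\begin{teo}\label{teo:div}
There is an algorithm that decides whether a given divergence-free polynomial vector field on $\C^3$, with algebraic coefficients, has two algebraically independent polynomial first integrals.
\end{teo}

First integrals of a given degree are found by linear algebra, so the difficulty is to know when to stop. The degree of the vector field does not tell us. Indeed, if $a,b$ are coprime positive integers, then $ax\partial_x+by\partial_y-(a+b)z\partial_z$ has the first integrals $xyz$ and $x^{a+b}z^a$, and its general trajectory has degree greater than $a+b$.

The same question is classical in mechanics. Let $M$ be a smooth affine surface and $H$ a regular function on $T^*M$, that is, a polynomial in the momenta with coefficients regular on $M$. We say that $H$ is \emph{superintegrable} if there are regular functions $P,Q$ with $\{H,P\}=\{H,Q\}=0$ such that $H,P,Q$ are algebraically independent. Such systems are usually searched for by fixing the order of $P$ and $Q$ in the momenta \cite{MPW}. Differential Galois theory provides conditions that do not depend on the order, but they are only necessary \cite{MPY}.

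\begin{teo}\label{teo:ham}
There is an algorithm that decides whether a given Hamiltonian $H$ on $T^*M$, defined over $\overline{\Q}$, is superintegrable.
\end{teo}

This covers all polynomial Hamiltonians on $\C^4$. It also covers the motion on a surface with an algebraic metric and an algebraic potential, by taking for $M$ the complement of their singular set in a finite cover.

Both results follow from a bound of Poincar\'e type. A vector field $\xi$ preserving a volume form on a threefold determines the closed $2$-form $\iota_\xi \mathrm{vol}$, whose kernel is the foliation by trajectories.

\begin{teo}\label{teo:main}
Let $\Omega\neq0$ be a closed regular $2$-form on a smooth irreducible affine threefold $V$, both given over a finitely generated subfield of $\C$, and let $\F=\ker\Omega$. One can compute an integer $N(V,\Omega)$ with the following property. Suppose that
\begin{itemize}
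\item[(a)] $\F$ has two algebraically independent first integrals regular on $V$, and
\item[(b)] some regular first integral has a pole along a prime divisor, in a smooth compactification of $V$, where $\Omega$ has a pole of order at least two.
\end{itemize}
Then the general leaf of $\F$ has degree at most $N(V,\Omega)$.
\end{teo}

The proof studies one degeneration of the general leaf to infinity. It is given by a valuation $v$ of the field of first integrals, and the limit is a connected curve made of leaves at infinity. We bound the degree of each of these leaves by \cite{HLZ}. The problem is to bound how many there are, with multiplicities. In Section \ref{sec:deg} we do so when $v$ has few extensions to the function field of a hyperplane section. In Sections \ref{sec:val} and \ref{sec:glob} we prove that such a $v$ always exists, by comparing the growth of a first integral with that of $\Omega$. The algorithm never has to find $v$.

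Besides \cite{HLZ}, we rely on the resolution theorem of McQuillan and Panazzolo \cite{MP}. The use of convexity and thinness on valuations at infinity is borrowed from Favre and Jonsson \cite{FJ1,FJ2}. The action of the Galois group on inertia is used as in Grothendieck's proof of the monodromy theorem, and counts of multiple fibres such as the one in Proposition \ref{pro:hurwitz} go back to Poincar\'e.

We do not solve the whole Poincar\'e problem in dimension three. The invariant volume and the regularity of the first integrals are both essential to our method, which does not treat rational first integrals with unknown poles.

\section{Setting}\label{sec:set}

Let $k\subset\C$ be the algebraic closure of the field over which $V$ and $\Omega$ are given, and let $\overline V$ be the projective closure of $V$. We denote by $K\subset k(V)$ the field of rational first integrals, which is algebraically closed in $k(V)$, and we set $R=K\cap k[V]$.

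We assume (a) and (b) throughout. A quantity is \emph{bounded} if it is at most a number computed from $(V,\Omega)$ alone, without knowledge of the first integrals. The computations below halt on every input. If one of them reveals that (a) fails, we set $N(V,\Omega)=0$. The letter $c$ denotes a bounded constant greater than $1$, which we enlarge when needed.

\begin{rem}\label{rem:frac}
Let $P,Q\in R$ be independent. Every element of $K$ becomes integral over $k[P,Q]$, hence regular on $V$, after multiplication by a nonzero polynomial in $P,Q$. Thus $K$ is the fraction field of $R$. Moreover $\Omega=g\,dP\wedge dQ$, and $d\Omega=0$ gives $g\in K$. So $\Omega$ is a $2$-form of $K$.
\end{rem}

\begin{defi}
A real valuation $v$ of the function field of a surface is \emph{quasi-monomial} if it is monomial in local coordinates $(s_1,s_2)$ of some smooth model. It is \emph{irrational} if $v(s_1),v(s_2)$ are rationally independent, and divisorial otherwise. If the field contains $K$, we write $\Omega=g\,ds_1\wedge ds_2/(s_1s_2)$ and define
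\[ A(v)=-v(g). \]
For a prime divisor $E$ of a surface or a threefold, we set $A(E)=-1-\ord_E\Omega$.
\end{defi}

The number $-A(v)$ is the log discrepancy of $v$ with respect to $\Omega$. It does not depend on the coordinates, and it is unchanged when $v$ is extended to a finite extension of the field.

We shall use the following two theorems.

\begin{teo}[{\cite[Theorem 1.3]{HLZ}}]\label{teo:hlz}
One can decide whether a foliation on a smooth projective surface over $\overline{\Q}$ has a rational first integral.
\end{teo}

\begin{rem}\label{rem:hlz}
If there is a first integral, it is found by enumeration. The theorem also holds over $k$. Indeed, reduce the singularities. Unless all of them have a negative rational quotient of eigenvalues, there is no first integral. Spread out to a smooth projective family of reduced foliations over a $\overline{\Q}$-variety, and pick a closed fibre. If the generic fibre is integrable, so is the closed one, and its general leaf is compact and avoids the singular set. The holonomy of this leaf in the total space is finite, preserves the parameters, and is trivial in the closed fibre. Hence it is trivial. By Reeb stability the general leaves of the two fibres have the same degree, and a search in that degree decides the question.
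\end{rem}

\begin{teo}[\cite{MP}]\label{teo:mp}
Given a foliation by curves on a smooth projective threefold, there is a sequence of weighted blow-ups leading to a smooth orbifold (Deligne--Mumford stack) on which the foliation is generated, at each singular point, by a vector field with non-nilpotent linear part.
\end{teo}

Coordinates and holonomy on an orbifold always refer to its smooth charts. Degrees refer to a fixed projective embedding of its coarse space.

\begin{pro}\label{pro:model}
One can compute a smooth projective orbifold $X$, a birational morphism $X\to\overline V$ and an invariant normal crossings divisor $D\subset X$ such that:
\begin{enumerate}
\item The divisor of $\Omega$ and the poles of the elements of $R$ are contained in $D$.
\item At each point there are formal coordinates with $D\subset\{x_1x_2x_3=0\}$, in which $\F$ is generated either by $\partial_{x_1}$ or by $\partial_\lambda=\sum\lambda_ix_i\partial_{x_i}$. Here $\lambda\in\Z^3$ has at most one zero entry and belongs to a computable finite list.
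\item If one entry of $\lambda$ vanishes, the other two have opposite signs.
\end{enumerate}
\end{pro}

\begin{proof}
We find a model as in Theorem \ref{teo:mp} by enumeration. The divisor of a closed form defining $\F$ is invariant, and so are the poles of a first integral. Hence (1) holds if $D$ is the union of the components of $\operatorname{div}\Omega$ and of the invariant divisors over $\overline V\setminus V$.

Let $\partial$ be a generator at a singular point and $\partial_s\ne0$ its formal semisimple part. If $f/g$ is a first integral in lowest terms, the ideals $(f-tg)$, $t\in k$, are preserved by $\partial$. On each space of jets $\partial_s$ is a polynomial in $\partial$ without constant term. So $\partial_s$ preserves these ideals and kills the formal functions killed by $\partial$, and it follows that $\partial_s(f/g)=0$. By (a), $\partial_s$ is tangent to $\F$, and so it is a generator. In suitable coordinates $\partial_s=\partial_\lambda$. We can take $f,g$ to be eigenvectors with the same eigenvalue. Then $f/g$ is also killed by $\partial_{\lambda'}$ whenever $\lambda'$ satisfies all the rational linear relations of $\lambda$. By (a) again, $\lambda$ is proportional to an integer vector. This vector is locally constant on the singular set, so the list is finite.

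Blowing up a smooth invariant centre preserves these local forms, because the local action of $\mathbb G_m$ lifts. After each blow-up we add the exceptional divisor to $D$ if it is invariant, so that (1) persists. Functorial resolution \cite{Kol} has invariant centres, and makes $D$ a normal crossings divisor. The branches of $D$ then have equations that are eigenvectors of $\partial_s$, and we include them among the coordinates. This gives (2). Finally, we blow up the singular curves with $\lambda=(p,q,0)$, $p,q>0$. This runs Euclid's algorithm on $(p,q)$ and ends with (3).
\end{proof}

\begin{defi}
We give each component $W$ of $D$ the multiplicity $\max(|A(W)|,1)$. If $w$ is a valuation or semivaluation with a centre on $X$, we denote by $h(w)$ its value on a local equation of this divisor. A singular point of $\F$ is \emph{special} if it is isolated, or if $\lambda_i=0$ and $\{x_i=0\}\subset D$ for some $i$. There are finitely many special points.
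\end{defi}

\begin{pro}\label{pro:leaves}
Every leaf $\ell\subset D$ is algebraic and has finite holonomy group $\Hol(\ell)$. Moreover $|\Hol(\ell)|\deg\ell\le c$.
\end{pro}

\begin{proof}
Every leaf lies in a limit of general leaves, so it is algebraic. Hence the foliation induced on a component $W$ of $D$ has a rational first integral. We compute it by Theorem \ref{teo:hlz}, and this bounds $\deg\ell$.

The group $\Hol(\ell)$ preserves two independent algebraic functions on a transversal. So it is finite, and isomorphic to its linear part, the monodromy of the Bott connection on the normal bundle. Apart from a computable finite set, the leaves in $W$ form a connected, topologically locally trivial family. In this family the traces of the monodromy are continuous and are sums of roots of unity. Thus they are locally constant, and $|\Hol(\ell)|$ is constant.

It remains to bound $|\Hol(\ell)|$ for finitely many given leaves. After a finite cover removing the orbifold structure, the Bott connection is a rank two linear system on a curve, with algebraic solutions. Theorem \ref{teo:hlz}, applied to its Riccati equation and to its determinant, bounds the order of its monodromy.
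\end{proof}

We fix a general hyperplane section $S$ of $X$. It is irreducible, not invariant, and has quotient singularities. It avoids the special points and contains no leaf lying in $D$. By Proposition \ref{pro:model}(3), the general leaf meets $S$ only at regular points of $\F$, and these points sweep out $S$. Thus $k(S)$ is a finite extension of $K$, and its degree $n$ is the degree of the general leaf. We have to bound $n$.

We also fix a desingularization $S'\to S$ and a simple normal crossings divisor $D'\subset S'$ containing the preimage of $D$ and the divisor of $\Omega|_{S'}$. After further blow-ups, we may assume that every component of $D'$ meets another one, and that no component with $A>0$ meets one with $A<0$. Components with $A\ge0$ lie over $D$. Let $k_0\subset k$ be a finitely generated field, with algebraic closure $k$, over which all these data are defined, including each component and each corner of $D'$. Then $K$ and $R$ are defined over $k_0$.

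\begin{defi}
The \emph{complexity} of a quasi-monomial valuation $v$ of $K$ is the total number of extensions to $k(S)$ of all the conjugates of $v$ under $\operatorname{Gal}(k/k_0)$.
\end{defi}

\section{Bounds from a single degeneration}\label{sec:deg}

In this section $v$ is an irrational valuation of $K$ with $A=A(v)>0$, monomial in $(s_1,s_2)$. We bound $n$ in terms of its complexity.

Let $\K$ be the completed algebraic closure of the completion of $K$. It consists of the series $\sum_{\gamma\in\Q^2}a_\gamma s^\gamma$ with $a_\gamma\in k$ whose terms tend to zero. The Galois group of the completion is the abelian group $\Pi=\operatorname{Hom}(\Q^2/\Z^2,k^*)$.

The generic leaf is a smooth, projective, geometrically connected curve over $K$. Let $\mathcal L$ be the associated analytic curve over $\K$ (see \cite{Ber,BL}). Each point of $\mathcal L$ has a centre on $X$. The finitely many points whose centre is a curve will be called \emph{sheets}. They correspond to the components of the special fibre of the normalized closure of $\mathcal L$ in $X$. If $C_\nu$ is the smooth residue curve of a sheet $\nu$, then
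\begin{equation}\label{eq:n}
n=\sum_\nu\deg(C_\nu\to X).
\end{equation}
The connected components of the complement of the sheets will be called \emph{tubes}. The centre is a fixed closed point on each tube, and the ends of tubes at $\nu$ correspond to the points of $C_\nu$.

The points of the analytification of $X$ over $\K$ with centre $x$ form a finite quotient of the open unit polydisc, on which formal coordinates converge. So a tube is a finite quotient of a trajectory in this polydisc. If $x$ is regular, the trajectory is a disc on which $x_2,x_3$ are constant. If $x$ is singular, it is
\[ z\mapsto(\xi_1z^{\lambda_1},\xi_2z^{\lambda_2},\xi_3z^{\lambda_3}),\qquad \xi_i\in\K . \]
Consider this second case. We have
\[ \Omega=u\,x^{-\alpha}\,\frac{dy_1}{y_1}\wedge\frac{dy_2}{y_2}, \]
where $u$ is a unit and $y_1,y_2$ are monomials whose exponents form a basis of $\lambda^\perp\cap\Z^3$. Here $\alpha_i=A(\{x_i=0\})$ if this plane lies in $D$, and $\alpha_i=-1$ otherwise. The condition $d\Omega=0$ gives $\langle\alpha,\lambda\rangle=0$. Let $\tau\in\mathbb R^3$ be the vector of values of the coordinates at a point of the trajectory. Then $h=\langle\delta,\tau\rangle$, where $\delta_i=\max(|\alpha_i|,1)$ if $\{x_i=0\}\subset D$, and $\delta_i=0$ otherwise.

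At a $\K$-point of the tube, evaluate $\Omega$ on the derivations $s_1\partial_{s_1},s_2\partial_{s_2}$ of $\K$. The result has value $-A$. In particular it is not zero, so no $\xi_i$ vanishes. For $y\in\K^*$, the elements $s_j\partial_{s_j}y/y$ have non-negative value, and their residues are the exponents of the leading term of $y$. Therefore
\begin{equation}\label{eq:A}
0<A\le\langle\alpha,\tau\rangle,
\end{equation}
with equality if $y_1,y_2$ have rationally independent values.

The vector $\tau$ runs through the intersection of a line of direction $\lambda$ with $\mathbb R_{>0}^3$. So a tube has one or two ends. If it has two, they correspond to vectors $\tau,\tau'\in\mathbb R^3_{\ge0}$ with
\begin{equation}\label{eq:ends}
\tau_i=0,\qquad \tau'=\tau-\frac{\tau_j}{\lambda_j}\lambda
\end{equation}
for some indices $i,j$ such that $\lambda_i\lambda_j<0$.

\begin{defi}
We denote by $\mathcal G$ the graph whose vertices are the sheets and whose edges are the tubes with two ends. An edge is \emph{monomial} if its centre is special and $y_1,y_2$ have rationally independent values on it.
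\end{defi}

The graph $\mathcal G$ is connected because $\mathcal L$ is. The group $\Pi$ acts on it and preserves $h$.

\begin{lem}\label{lem:tubes}
The following properties hold.
\begin{enumerate}
\item The centre of a sheet $\nu$ is a leaf contained in $D$. Both $\deg(C_\nu\to X)$ and the valence of $\nu$ are bounded.
\item The function $h$ is constant on the closure of a tube with non-special centre.
\item If an edge joins $\nu$ and $\nu'$, then $h(\nu')\le c\,h(\nu)$. If the edge is not monomial, then $h(\nu')/h(\nu)\in\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The parametrizations above show that the centre is a leaf $\ell$. It lies in $D$, since $A\le0$ if $\Omega$ is regular at the centre of some tube. Algebraic coordinates on a transversal continue along $\ell$ as first integrals, algebraic over $K$, with $|\Hol(\ell)|$ determinations. Near the generic point of $\ell$, each branch of $\mathcal L$ is the image of a level curve of these coordinates, and this level curve reduces to the holonomy cover of $\ell$. So $C_\nu\to\ell$ has degree at most $|\Hol(\ell)|$, and Proposition \ref{pro:leaves} bounds $\deg(C_\nu\to X)$. By B\'ezout's theorem, the number of points of $C_\nu$ over the singular set is then bounded, and so is the valence.

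(2) At a regular point, the equation of $D$ is a monomial in $x_2,x_3$. At a non-special singular point, we may assume that $\lambda=(p,-q,0)$ with $p,q>0$, that $\alpha_3=-1$ and that $\delta_3=0$. Since $p\alpha_1=q\alpha_2$, inequality \eqref{eq:A} gives $\alpha_1,\alpha_2>0$. Thus $\delta=(\alpha_1,\alpha_2,0)$ is orthogonal to $\lambda$.

(3) If $\delta_l\ne0$, then $\tau_l\le h(\nu)$. By \eqref{eq:A}, the same holds if $\delta_l=0$. So \eqref{eq:ends} gives $h(\nu')\le c\,h(\nu)$. For the last claim we may assume, by (2), that the centre is special. Then $\tau$ is orthogonal to a nonzero vector of $\lambda^\perp\cap\Z^3$. Since also $\tau_i=0$, it is a real multiple of a rational vector, and we conclude by \eqref{eq:ends}.
\end{proof}

\begin{lem}\label{lem:attach}
One can attach to each extension $w$ of $v$ to $k(S)$ one or two $\Pi$-orbits of sheets, on which $h$ takes the value $h(w)$, in such a way that every orbit is attached to some extension.
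\end{lem}

\begin{proof}
The extensions correspond to the $\Pi$-orbits in $\mathcal L\cap S$. A point of $\mathcal L\cap S$ lies in a tube with non-special centre. We attach to it the sheets at the ends of this tube and use Lemma \ref{lem:tubes}(2). Conversely, the centre of a sheet $\nu$ meets $S$, so some tube ending at $\nu$ has its centre on $S$. On this tube a local equation of $S$ has absolute value less than $1$, tending to $1$ at every end. By the minimum principle it vanishes somewhere in the tube.
\end{proof}

\begin{teo}\label{teo:one}
If $v$ has complexity at most $N$, then $n$ is bounded in terms of $N$.
\end{teo}

\begin{proof}
By \eqref{eq:n} and Lemma \ref{lem:tubes}(1), it suffices to bound the number of sheets. They form at most $r=2N$ orbits, by Lemma \ref{lem:attach}. So it suffices to bound the order of the image $\overline\Pi$ of $\Pi$ in their permutation group.

Let $\Sigma\subset\overline\Pi$ be the set of elements that move every vertex by a distance at most $4r$. Since $\overline\Pi$ is abelian, an element is determined by its values at one vertex of each orbit. As the valences are bounded, $|\Sigma|$ is bounded in terms of $r$.

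Fix a vertex $\nu_0$. Every vertex is at distance less than $r$ from the orbit of $\nu_0$. Since $\mathcal G$ is connected, $\overline\Pi$ is generated by the elements moving $\nu_0$ by less than $2r$. By commutativity such an element moves the whole orbit of $\nu_0$ by the same distance, so it belongs to $\Sigma$. Thus $\Sigma$ generates $\overline\Pi$.

The stabilizer of $v$ is $\operatorname{Gal}(k/k_1)$, with $[k_1:k_0]\le N$. Each of its elements extends to an automorphism of the valued field $\K$. This automorphism acts on $\mathcal G$, and it acts on $\Pi$ by conjugation through the cyclotomic character. The set $\Sigma$ is stable under this action. Hence, if an element of $\Sigma$ has order $e$ and $\zeta_e$ is a primitive $e$-th root of unity, then
\[ [k_1(\zeta_e):k_1]\le|\Sigma|. \]
Since $k_0$ is finitely generated, this bounds $e$. Thus the abelian group $\overline\Pi$ has boundedly many generators of bounded order.
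\end{proof}

\section{Valuations at infinity}\label{sec:val}

We now count valuations of $k(S)$. By (b), there is $P\in R$, defined over $k_0$, with a pole along a divisor where $\Omega$ has a pole of order at least two. Adding a constant, we may assume that $P$ vanishes identically on no component of $D'$. For $F\in R$, we denote by $C_F$ the part of the zero divisor of $F$ on $S'$ that is not contained in $D'$.

\begin{defi}
Let $\V$ be the set of quasi-monomial valuations $w$ of $k(S)$ with $A(w)>0$, up to scale. We normalize them by $h(w)=1$. We set $G(w)=-w(P)$. The \emph{level} of $w$ is $\rho(w)=A(w)/G(w)$ if $G(w)>0$, and $\rho(w)=\infty$ otherwise.
\end{defi}

The level depends only on the restriction of $w$ to $K$. The \emph{skeleton} is the graph whose vertices are the components of $D'$ and whose edges consist of the monomial valuations at its corners. We keep only the edges having an end with $A>0$, together with their ends, and we denote their number by $q$. A point of a divisor over $S'$ is \emph{free} if the total transform of $D'$ is smooth there. We recall some properties of valuative trees \cite[Chapters 3 and 6]{FJ1}.

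\begin{itemize}
\item Along an edge, $A$ is affine and $w\mapsto-w(F)$ is convex for every nonzero $F\in R$.
\item Every point $w\in\V$ off the skeleton lies on an \emph{outward path}. Such a path starts at a divisorial point $E$ of the skeleton and consists of valuations centred at a free point of $E$. We parametrize it by the skewness relative to $E$, divided by $h(\ord_E)$. Then $A$ is concave, with slope at most $-1$. The function $-w(F)$ is convex, and its slope on arrival at $w$ is $-\sum\beta\cdot E$. The sum is over the branches $\beta$ of $C_F$ lying beyond $w$, counted with multiplicity.
\item These functions are piecewise affine with rational coefficients, and the rational parameters are the divisorial points. The function $-w(F)$ is not affine near a point where a branch of $C_F$ leaves the edge or the path.
\end{itemize}

Let $m$ be the maximum of $G$ on the vertices of the skeleton. Let $\mu=\sum C_P\cdot E$, summed over the components of $D'$ with $A(E)>0$. We do not know $m$ or $\mu$, but their quotient is under control.

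\begin{lem}\label{lem:mass}
We have $m>0$ and $\mu\le cm$. For $t>0$, the points off the skeleton at which $G$ arrives with slope at most $-1/t$ are covered by at most $t\mu$ outward paths.
\end{lem}

\begin{proof}
The divisor used to choose $P$ restricts to a divisorial valuation of $K$ with $G>0$. It has $A>0$, because the pull-back of a form with a simple pole has at most a simple pole. Its extensions lie in $\V$. Since $G$ does not increase outward and is convex on edges, we get $m>0$.

The divisor $C_P$ is linearly equivalent to the polar divisor of $P$. If $A(E)>0$, then $E$ and the components of $D'$ meeting it are vertices of the skeleton. So $C_P\cdot E$ is at most a bounded multiple of $m$.

Consider a branch $\beta$ beyond a path in $\V$ that starts at $E$. The centre of $E$ lies on a component $E_0$ of $D'$ with $A(E_0)>0$, and $\beta\cdot E\le\beta\cdot E_0$. Hence, in a set of points none of which lies beyond another, the absolute values of the slopes add up to at most $\mu$.
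\end{proof}

Suppose that $w$ has finite irrational level. Then $w$ is irrational, and $A,G$ form a rational basis of its value group. So we can write, in a unique way,
\begin{equation}\label{eq:ab}
h=aA-bG,\qquad a,b\in\Q .
\end{equation}
The same holds for each sheet of the valuation $w|_K$.

\begin{defi}
Such a valuation, or sheet, is \emph{rising} if $b>0$, \emph{falling} if $a\le0$, and \emph{neutral} if $a>0$ and $b\le0$.
\end{defi}

These three \emph{types} are exclusive, since $h>0$. By rationality, the relation $1=aA-bG$ holds identically near $w$ along its edge or path. We can write it as $1/A=a-b/\rho$, or as $1/G=a\rho-b$. Therefore $w$ is rising if and only if $A$ decreases as $\rho$ increases. It is falling if and only if $G$ does not decrease as $\rho$ increases, and in that case
\begin{equation}\label{eq:fall}
|d\log\rho|\le|d\log A|.
\end{equation}

\begin{lem}\label{lem:count}
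Let $t>0$ be irrational. Among the points of $\V$ of level $t$, at most $2q$ are neutral, and at most $2q+t\mu$ are not falling.
\end{lem}

\begin{proof}
The function $tG-A$ is convex on edges and outward paths, and its slope at a zero in $\V$ is not zero. So each edge has at most two points of level $t$.

Let $w$ be off the skeleton. There $A'\le-1$, $G'\le0$ and $aA'=bG'$. If $b\le0$, then $a\le0$ and $w$ is falling. If $b>0$, then $\rho$ increases outward, so $tG'<A'\le-1$. By convexity an outward path contains at most one such point, and we apply Lemma \ref{lem:mass}.
\end{proof}

The falling points may be very numerous. In Section \ref{sec:glob} we avoid them by a choice of level, provided that $\rho$ has a long enough range. When it does not, we use a maximum of $\rho$.

\begin{rem}\label{rem:two}
Let $Z$ be a prime divisor on a smooth model of $K$ along which $P$ has a pole. There are $F_1,F_2\in R$ having poles of the same order along $Z$ and such that $F_1/F_2$ is not constant on $Z$. Indeed, write a function that is not constant on $Z$ as a quotient of elements of $R$ (Remark \ref{rem:frac}), and multiply both by a power of $P$.
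\end{rem}

\begin{lem}\label{lem:max}
Suppose that $\rho$ has a finite local maximum $t$ at a divisorial point $w\in\V$. Then $v=w|_K$ has complexity at most $2(q+t\mu)(1+t\mu)$.
\end{lem}

\begin{proof}
Restriction to $K$ maps the tangent directions at any extension of $v$ onto those at $v$, and $\rho$ factors through it. So every extension of a conjugate of $v$ is a local maximum of level $t$. If it is off the skeleton, then $tG'\le A'\le-1$ on arrival. By Lemma \ref{lem:mass}, all these points lie on the $q$ closed edges and on at most $t\mu$ outward paths.

The Galois group fixes the skeleton and preserves $A$, which is strictly decreasing on outward paths. So $w$, and hence $v$, has at most $1+t\mu$ conjugates.

It remains to see that an edge or a path contains at most two extensions of $v$. Let $F$ be a general linear combination of the functions $F_1,F_2$ of Remark \ref{rem:two}, and let $\kappa=-A(v)/v(F)>0$. The convex function $w'\mapsto-\kappa w'(F)-A(w')$ vanishes at every extension $E$ of $v$. Since $F_1/F_2$ is not constant on $E$, a branch of $C_F$ leaves the edge or path at $E$. So this function is not affine near $E$, and $E$ cannot lie between two other zeros.
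\end{proof}

Theorem \ref{teo:one} requires an irrational valuation. The next result provides one.

\begin{pro}\label{pro:hurwitz}
Let $v=\ord_Z$ be a divisorial valuation of $K$ with $A(v)>0$ and finite level $t$. Suppose that $t\mu$ and the complexity of $v$ are bounded. Then $K$ has an irrational valuation with $A>0$ and bounded complexity.
\end{pro}

\begin{proof}
Realize each extension of $v$ as a curve $E$ on the smallest blow-up of $S'$ containing it. Choose $c$ greater than $t\mu$, the genus of each $E$ and its number of non-free points. If $u\in E$ lies over $z\in Z$, let $r_u$ be its ramification index. We look for a point $z$ with boundedly many preimages.

Let $J=A(Z)$, and let $F\in R$ have a pole of order $p>0$ along $Z$. The tensor $\Omega^{\otimes p}F^{-J}$ has a pole of order exactly $p$ along $Z$, so it has a residue $\eta$, which is a nonzero $p$-differential on $Z$. Define $\gamma_F(z)=1+\ord_z(\eta)/p$. The residue along $E$ is a constant multiple of the pull-back of $\eta$, and defines $\gamma_F(u)$ in the same way. We have
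\begin{equation}\label{eq:gamma}
\gamma_F(u)=r_u\gamma_F(z),\qquad \sum_{z\in Z}(1-\gamma_F(z))=2-2g(Z),
\end{equation}
and the analogous sum formula on $E$. Near a free point $u$, the divisor of $\Omega$ and the poles of $F$ are supported on $E$. Hence
\begin{equation}\label{eq:free}
\gamma_F(u)=1-\frac Jp\,(C_F\cdot E)_u\le1 .
\end{equation}

Write $\gamma=\gamma_P$. By \eqref{eq:free}, the non-negative numbers $1-\gamma(u)$ have sum at most $t\mu\le c$ over the free points of $E$. Let $e$ be the largest degree of the maps $E\to Z$. Summing $1=(1-\gamma(u))+r_u\gamma(z)$, we see that on each $E$
\begin{equation}\label{eq:pre}
\#\{\text{free preimages of }z\}\le c+e\max(\gamma(z),0).
\end{equation}

We claim that $e\gamma(z)\le108c$ for some $z$. Suppose not, and consider a curve $E$ of degree $e$. All the $\gamma(u)$ are positive. The sum formula on $E$ shows that they add up to at most $4c$ over the non-free points. Thus, if $s(z)$ is the sum of the $r_u$ over the non-free preimages of $z$, then
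\[ \sum_z s(z)\gamma(z)\le4c,\qquad\text{and so}\qquad s(z)\le e/2. \]
In particular every $z$ has free preimages. Let $r(z)$ be their largest ramification index, and set
\[ \chi=2-2g(Z)-\sum_z\Bigl(1-\frac1{r(z)}\Bigr). \]
For any $F$ as above, \eqref{eq:gamma} and \eqref{eq:free} give $\gamma_F\le1/r$ and $\chi=\sum_z(1/r(z)-\gamma_F(z))$. The functions of Remark \ref{rem:two} have $\gamma_{F_1}\ne\gamma_{F_2}$, so $\chi>0$. Hence $Z$ is rational, and the indices $r(z)>1$ are at most two in number, or form one of the triples $(2,2,r)$, $(2,3,3)$, $(2,3,4)$, $(2,3,5)$. In all cases $\chi\ge1/(6\max r)$.

A point $z$ has at least $(e-s(z))/r(z)\ge e/(2r(z))$ free preimages, and at most $2e\gamma(z)$ by \eqref{eq:pre}. So $1/r(z)\le4\gamma(z)$, and $z$ has at least $e/r(z)-4s(z)\gamma(z)$ preimages. The Riemann--Hurwitz formula now gives
\[ 2\ge2-2g(E)\ge e\chi-16c . \]
At a point where $r$ is maximal we obtain $e\gamma(z)\le e/r(z)\le6e\chi\le108c$, a contradiction.

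By the claim and \eqref{eq:pre}, some $z$ has at most $110c$ preimages on each $E$. We can choose such a $z$ with boundedly many conjugates. Indeed, if $e\ge220c$, the Riemann--Hurwitz formula bounds the number of points with this property. If $e<220c$, every point has boundedly many preimages, and we take instead the image of a non-free point.

Take coordinates $(s_1,s_2)$ at $z$, defined over the field of definition of $(Z,z)$, with $Z=\{s_1=0\}$. Let $v'$ be the monomial valuation with weights $(1,\varepsilon)$, where $\varepsilon>0$ is small and irrational. Then $A(v')>0$, and $v'$ has boundedly many conjugates. After blowing up $z$ repeatedly on the strict transform of $Z$, the cover defined by $k(S)$ branches near $z$ only along the two coordinate axes. It is therefore toric there. For $\varepsilon$ small, $v'$ is centred at this corner, and it has exactly one extension for each pair $(E,u)$ with $u$ over $z$.
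\end{proof}

\section{Global Poincar\'e problem}\label{sec:glob}

The remaining ingredient is the following.

\begin{teo}\label{teo:exists}
The field $K$ has an irrational valuation with $A>0$ and bounded complexity.
\end{teo}

We first deduce the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{teo:main}]
Theorems \ref{teo:exists} and \ref{teo:one} bound the degree $n$ of the general leaf in $X$. Since the morphism $X\to\overline V$ is known, they also bound its degree in $\overline V$.
\end{proof}

\begin{lem}\label{lem:decide}
There is an algorithm that decides \textup{(a)} for all pairs $(V,\Omega)$ for which \textup{(a)} implies \textup{(b)}.
\end{lem}

\begin{proof}
By elimination in the Chow variety, we decide whether the general point of $V$ lies on an invariant curve of degree at most $N(V,\Omega)$. If it does not, (a) fails. If it does, we obtain the field $K$. We then compute a smooth projective model $B$ of $K$, blown up enough that no prime divisor of $V$ is contracted to a point. Let $\Delta$ be the union of the finitely many curves of $B$ that are not the image of a prime divisor of $V$. Then $R=\mathcal O(B\setminus\Delta)$. This ring has transcendence degree two if and only if $\Delta$ supports a big divisor. That happens if and only if the intersection matrix of $\Delta$ is not negative semidefinite.
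\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:div}]
The kernel of a derivation commutes with extension of scalars, so we may work over $\overline{\Q}$. Let $\xi\ne0$ be the vector field and $\Omega=\iota_\xi(dx\wedge dy\wedge dz)$. A nonzero polynomial $2$-form has a pole of order at least three along the plane at infinity, where every non-constant polynomial has a pole. So (a) implies (b), and Lemma \ref{lem:decide} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:ham}]
A constant $H$ is not superintegrable. If $H$ is a non-constant function on $M$, it is superintegrable: it commutes with all functions on $M$ and with the momentum of a nonzero vector field tangent to its levels. So assume that $H$ depends on the momenta.

Let $s$ be transcendental and let $V$ be a component of $\{H=s\}$ over $k=\overline{\Q(s)}$. Let $\Omega$ be the restriction of the symplectic form to $V$, whose kernel is spanned by the Hamiltonian vector field. The components of $\{H=s\}$ are disjoint and conjugate. By extension of scalars and clearing denominators in $s$, the Hamiltonian is superintegrable if and only if $(V,\Omega)$ satisfies (a).

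Assume (a). The general fibre of $V\to M$ is an affine curve that is not tangent to $\F$. So some regular first integral is not constant on one of its components, and has a pole along a divisor at infinity $\{y=0\}$ dominating $M$. Along this divisor, in canonical coordinates, $p_i=y^{-j}u_i$ with $j\ge1$, where $u_1,u_2$ are regular and do not both vanish. Then
\[ \Omega=-j\,y^{-j-1}dy\wedge(u_1dq_1+u_2dq_2)+y^{-j}(du_1\wedge dq_1+du_2\wedge dq_2) \]
has a pole of order $j+1\ge2$. So (b) holds, and Lemma \ref{lem:decide} applies.
\end{proof}

\subsection{Comparison of adjacent sheets}
The rest of the paper is devoted to Theorem \ref{teo:exists}. Let $w\in\V$ have finite irrational level $t$, and let $\mathcal G$ be the graph of $v=w|_K$. We study how the type changes along $\mathcal G$.

\begin{rem}\label{rem:types}
An extension of $v$ has the same type, and the same ratio $A/h$, as the sheets attached to it in Lemma \ref{lem:attach}. By Lemma \ref{lem:count}, there are at most $4q$ orbits of neutral sheets. By Lemma \ref{lem:tubes}(3), the type can change only across a monomial edge. Notice also that a shortest path between two $\Pi$-invariant sets of sheets meets each orbit at most once.
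\end{rem}

\begin{lem}\label{lem:small}
For a suitable $c$, if $\nu,\nu'$ are adjacent sheets and $A/h(\nu)<1/c$, then
\[ h(\nu')=c_1h(\nu)+c_2A \]
with $c_1,c_2\in\Q$, $c_1\ge1/c$ and $|c_2|\le c$. In particular, the coefficient $b$ in \eqref{eq:ab} has the same sign for $\nu$ and $\nu'$.
\end{lem}

\begin{proof}
If the edge is not monomial, this is Lemma \ref{lem:tubes}(3), with $c_2=0$. If it is monomial, then \eqref{eq:A} is an equality. So by \eqref{eq:ends}, the numbers $A$, $h(\nu)$ and $h(\nu')$ are the values at $\tau$ of three rational linear forms on the plane $\tau_i=0$. These forms belong to a computable finite list.

If the first two forms are proportional, then $A/h(\nu)$ is one of finitely many positive numbers, which we exclude by enlarging $c$. Otherwise the relation holds with $(c_1,c_2)$ in a finite list. If $c_1\le0$, then $c_2A/h(\nu)\ge h(\nu')/h(\nu)$. The right-hand side is bounded below by Lemma \ref{lem:tubes}(3), so we exclude this case in the same way.
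\end{proof}

The \emph{logarithmic measure} of a set of levels is its measure for $dt/t$.

\begin{lem}\label{lem:level}
Let $\varepsilon_0>0$. There is a set $\mathcal B$ of levels, whose logarithmic measure is bounded in terms of $\varepsilon_0$, with the following property. Let $w\in\V$ have finite irrational level $t\notin\mathcal B$. Suppose that $w$ is rising, or lies on the skeleton and has $A(w)\ge\varepsilon_0$. Then no extension of $w|_K$ is falling.
\end{lem}

\begin{proof}
We may assume $\varepsilon_0\le1/c$. Set $\varepsilon=\varepsilon_0c^{-4q-1}$. For each special point and each $i$ with $\lambda_i\ne0$, consider the set
\[ \{\tau\in\mathbb R^3_{\ge0}:\ \tau_i=0,\ \langle\delta,\tau\rangle=1,\ \langle\alpha,\tau\rangle>0\}, \]
which is a possibly empty segment. At this point, $P$ is a Laurent series in monomials whose exponents $e$ are orthogonal to $\lambda$. On the segment we define $A=\langle\alpha,\tau\rangle$ and $G=\max_e(-\langle e,\tau\rangle)$. Then $A$ is affine and $G$ is piecewise affine, with rational coefficients, so levels and types make sense and \eqref{eq:fall} holds. On a monomial edge of $\mathcal G$, the monomials of $P$ have distinct values. Hence a sheet at an end of such an edge gives, after division by $h$, a point of one of these segments with the same level, type and ratio $A/h$.

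Consider these segments together with the $q$ edges of the skeleton. Let $\mathcal B$ be the set of levels of their falling points with $A\ge\varepsilon$. On each of them $A$ is affine and bounded. By \eqref{eq:fall}, each contributes logarithmic measure at most $\log(c/\varepsilon)$ to $\mathcal B$.

Let $w$ be as in the statement. It is not falling, since $t\notin\mathcal B$. Let $\mathcal N$ be the set of sheets that are rising, or are neutral with $A/h\ge\varepsilon_0$. It contains the sheets attached to $w$. Suppose that there is a falling sheet, and let $\nu_0,\dots,\nu_l$ be a shortest path from $\mathcal N$ to the set of falling sheets. Its interior vertices are neutral, so $l\le4q+1$ by Remark \ref{rem:types}.

We have $A/h(\nu_0)\ge\varepsilon_0$. Otherwise $\nu_0$ would be rising, and then so would $\nu_1$, by Lemma \ref{lem:small}. Thus $A/h(\nu_l)\ge\varepsilon$, by Lemma \ref{lem:tubes}(3). The type changes across the last edge, so this edge is monomial. Hence $t\in\mathcal B$, a contradiction. So there are no falling sheets, and therefore no falling extensions.
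\end{proof}

\subsection{Proof of Theorem \ref{teo:exists}}
Choose a bounded number $a_0$ that remains positive after $4q$ applications of the map $a\mapsto a/c-c$. Let $E$ be a vertex of the skeleton with $G(E)=m$. If $A(E)=0$, choose an edge of the skeleton starting at $E$. On this edge, near $E$, we can write
\[ G=m(1-aA),\qquad a\in\Q . \]
We distinguish three cases.

\subsubsection{Case 1: $A(E)=0$ and $a>a_0$}
Take a point $w$ of irrational level on this edge, so close to $E$ that the formula holds, $G(w)>0$ and $A(w)<c^{-4q-1}$. Then $1=aA+G/m$, so $w$ is neutral with $b=-1/m<0$. By Lemmas \ref{lem:tubes}(3) and \ref{lem:small} and the choice of $a_0$, all the sheets within distance $4q$ of those attached to $w$ have $a>0$ and $b<0$. A shortest path to a sheet of another type would therefore meet more than $4q$ orbits of neutral sheets, contrary to Remark \ref{rem:types}. So all the extensions of $w|_K$ are neutral, and so are their conjugates. By Lemma \ref{lem:count}, $w|_K$ has complexity at most $2q$.

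\medskip
Outside Case 1, there are a computable $\varepsilon_0>0$ and a point $w_1$ of the skeleton with
\[ G(w_1)\ge m/2,\qquad A(w_1)\ge\varepsilon_0 . \]
Indeed, if $A(E)>0$, we take $w_1=E$. If $A(E)=0$, then $G\ge m(1-a_0A)$ on the chosen edge, by convexity. We also take $\varepsilon_0$ smaller than all the positive values of $A$ at vertices.

Since $A$ is bounded, $\rho(w_1)\le t_1$ for some $t_1$ with $t_1m$ bounded. Let $\Lambda$ be the bound for the logarithmic measure of $\mathcal B$ in Lemma \ref{lem:level}, and set $t_2=t_1\exp(\Lambda+1)$. By Lemma \ref{lem:mass}, the number $t_2\mu$ is bounded. Let $\V_1$ be the connected component of $\V$ containing $w_1$.

\subsubsection{Case 2: $\rho>t_2$ at some point of $\V_1$}
Choose an irrational $t\in(t_1,t_2)\setminus\mathcal B$. Join $w_1$ to that point by an injective path in $\V_1$. It runs first in the skeleton and then outward. Let $w$ be its first point of level $t$. Then $\rho$ increases along the path at $w$. If $A$ decreases there, then $w$ is rising. Otherwise $w$ lies on an edge along which $A$ does not decrease, and the path entered this edge at $w_1$ or at a vertex with $A>0$. Hence $A(w)\ge\varepsilon_0$.

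By Lemma \ref{lem:level}, no extension of $w|_K$ is falling. Conjugation preserves level and type. By Lemma \ref{lem:count}, the irrational valuation $w|_K$ has complexity at most $2q+t_2\mu$.

\subsubsection{Case 3: $\rho\le t_2$ on $\V_1$}
Consider the finite graph formed by the skeleton and the outward paths towards the branches of $C_P$. Off this graph, $G$ is locally constant and $A$ decreases outward, so $\rho$ decreases. The part of the graph in the closure of $\V_1$ is a finite union of segments with divisorial ends on which $A$ and $G$ are affine. On each of them $\rho$ is monotone. At an end with $A=0$, either $\rho$ tends to zero or it is constant on the segment.

It follows that $\rho$ attains its maximum $t\le t_2$ on $\V_1$ at a divisorial point $w$. By Lemma \ref{lem:max}, $w|_K$ has bounded complexity, and Proposition \ref{pro:hurwitz} provides the required irrational valuation. This proves Theorem \ref{teo:exists}. \qed

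\end{document}
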